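\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}

\begin{document}
\title{Packing triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two graphs of order $n$ with maximum degrees $\Delta_1$ and $\Delta_2$, one of them triangle-free, can be packed whenever $\Delta_1\Delta_2\le cn\log\min\{\Delta_1,\Delta_2\}$. For all values of the two degrees this is best possible up to the absolute constant $c$, and it answers a question of Cames van Batenburg and Kang. A logarithmic gain also holds for graphs of bounded chromatic number and for graphs with few triangles.
\end{abstract}

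\section{Introduction}

A \emph{packing} of two graphs $G_1$ and $G_2$ of order $n$ is a bijection from $V(G_1)$ to $V(G_2)$ that takes no edge to an edge. Throughout, $\Delta_i\ge2$ is an upper bound on the maximum degree of $G_i$, and logarithms are natural.

A theorem of Sauer and Spencer \cite{SS} guarantees a packing when $\Delta_1\Delta_2<n/2$. The conjecture of Bollob\'as and Eldridge \cite{BE} and Catlin \cite{C} asserts that $(\Delta_1+1)(\Delta_2+1)\le n+1$ is enough; see \cite{KKY,LY} for work towards it. Disjoint unions of cliques show that nothing more is true in general. For random graphs the picture is different. Bollob\'as, Janson and Scott \cite{BJS} proved that a fixed graph of maximum degree at most $n^{1-\gamma}$ is very likely to pack with a random graph of density bounded away from $1$, even when the product of the degrees is as large as $\epsilon n\log n$.

It is natural to look for a deterministic condition that gives the same gain. If $G_2$ is a union of equal cliques, then a packing is an equitable colouring of $G_1$, and Johansson \cite{J1} proved that triangle-free graphs have chromatic number $O(\Delta_1/\log\Delta_1)$. Cames van Batenburg and Kang \cite{CK}, who verified the Bollob\'as--Eldridge--Catlin conjecture for $K_{2,t}$-free $G_1$ with $\Delta_1>17t\Delta_2$, asked whether Johansson's theorem extends to packing. Does a condition of the form $\Delta_1\Delta_2\le cn\log\Delta_1$ suffice when $G_1$ is triangle-free and $G_2$ is arbitrary?

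The strongest results in this direction concern bipartite $G_1$. Csaba \cite{Cs} improved on the conjectured bound by a constant factor when $\Delta_1$ is fixed and $n$ is large. Recently Allen, B\"ottcher, Skokan and Sudakov \cite{ABSS} obtained the full logarithmic factor for bipartite $G_1$ with $\Delta_1\le 0.001n^{1/5}$, and showed that it cannot be improved. Their proof places one side of $G_1$ at random and completes the other by a matching.

Here we deal with all triangle-free graphs and all degrees.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G_1$ and $G_2$ be graphs of order $n$ with maximum degrees at most $\Delta_1$ and $\Delta_2$. If $G_1$ is triangle-free and
$$\Delta_1\Delta_2\le cn\log\min\{\Delta_1,\Delta_2\},$$
then $G_1$ and $G_2$ can be packed.
\end{theorem}

Only the constant can be improved, even if $G_1$ is bipartite. For $\Delta_1\le\Delta_2$ this is shown in \cite{ABSS}, and the following variant of that construction covers both cases. Let $\Delta_1,\Delta_2<n$ be integers, write $d$ for the smaller and $D$ for the larger, and suppose that $dD\ge40n\log d$. Put $s=\lfloor D/4\rfloor$ and $h=\lfloor d/2\rfloor$, so that $s\ge D/5$, $h\ge d/3$ and $en/s\le d$. Take $h$ independent random permutations of $[n]$, and join each point to its images, ignoring loops. The expected number of pairs of disjoint $s$-sets with no edge between them is at most
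$$(en/s)^{2s}e^{-hs^2/n}\le d^{2s-8s/3}<1.$$
So there is a graph $J$ of order $n$ and maximum degree at most $d$ in which any two disjoint $s$-sets are joined by an edge.

If $\Delta_2=d$, then $G_2=J$ does not pack with the graph $G_1$ consisting of $K_{s,s}$ and isolated vertices. If $\Delta_1=d$, let $G_1$ consist of the edges of $J$ between a set $X$ of size $\lceil n/2\rceil$ and its complement. Let $G_2$ be obtained from an $n$-cycle by making every $2s$ consecutive vertices into a clique. In any placement, the number of vertices of $X$ in such a clique has average in $[s,s+1)$, and changes by at most one as we move round the cycle. It therefore equals $s$ somewhere, and that clique contains an edge of $G_1$.

Thus the answer to the question above is yes when $\Delta_1\le n^{1-\gamma}$, with $c$ depending on $\gamma$ (see Corollary \ref{mindeg}). It is no when $\Delta_1$ is linear in $n$: the correct logarithm is that of the smaller degree.

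We obtain Theorem \ref{main} from a result that allows triangles.

\begin{theorem}\label{general}
There is an absolute constant $c>0$ with the following property. Let $G_1$ and $G_2$ be graphs of order $n$ with maximum degrees at most $\Delta_1$ and $\Delta_2$. Then $G_1$ and $G_2$ can be packed in each of the following cases.
\begin{itemize}
\item[(i)] For some integer $r\ge1$, every neighbourhood in $G_1$ induces an $r$-colourable graph, and
$$\Delta_1\Delta_2\le cn\,\frac{\log\min\{\Delta_1,\Delta_2\}}{\log 2r}.$$
\item[(ii)] For some $f\ge2$, every vertex of $G_1$ lies in at most $\Delta_1^2/f$ triangles, and
$$\Delta_1\Delta_2\le cn\log\min\{\Delta_1,\Delta_2,f\}.$$
\end{itemize}
\end{theorem}

Theorem \ref{main} is the case $r=1$ of (i), and (i) also applies to every graph of chromatic number at most $r+1$. The two parts are packing versions of colouring theorems of Johansson \cite{J2} and of Alon, Krivelevich and Sudakov \cite{AKS}.

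Our starting point is the method of Bollob\'as, Janson and Scott. They cut the two vertex sets into small classes of corresponding sizes, and place each class by a perfect matching, allowing $v$ to go to $y$ if the parts of their neighbourhoods placed so far are disjoint. A pair is allowed with probability roughly $\exp(-\Delta_1\Delta_2/n)$. A matching still exists when this is a small negative power of the class size, and that is the source of the logarithm. In \cite{BJS} each step is supplied with fresh edges of the random graph. We have no such edges, so the randomness must come from the partition and from the matchings. We choose the partition so that the classes interact as independently as the two graphs permit. We then control the matchings by weights, with a cap, a potential and a reweighting rule adapted from Johansson \cite{J1,J2} (see \cite{MR,BGG} for accounts of his arguments).

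Section \ref{blocks} treats the matching problem in an abstract setting. In Section \ref{graphs} we construct the partition and deduce Theorem \ref{general}, and Section \ref{conclusion} lists some questions. We do not try to optimize constants.

\section{Matching blocks}\label{blocks}

We need two standard tools. The first is Hoeffding's inequality \cite{H}: if $X$ is a sum of at most $N$ independent random variables with values in $[0,b]$, then
\begin{equation}\label{hoeff}
\P[|X-\E X|\ge t]\le2\exp(-2t^2/Nb^2).
\end{equation}
The second is the local lemma, in the lopsided form due to Erd\H os and Spencer \cite{ES}. Suppose that a graph is given on a finite family of events, and that conditioning on the failure of any set of non-neighbours of an event $A$ does not increase the probability of $A$. If there are $x_A\in[0,1)$ with
\begin{equation}\label{lll}
\P[A]\le x_A\prod_{A'\sim A}(1-x_{A'})\qquad\text{for all }A,
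\end{equation}
then with positive probability none of the events occurs. In particular, this conclusion holds if every event has probability at most $p$ and is mutually independent of all but at most $1/(ep)-1$ of the others.

Let $m$ be a large integer. A \emph{block} is an array $V_i\times W_i$ with $|V_i|=|W_i|=m_i\in\{m,m+1\}$. Its elements are \emph{cells}, its rows and columns are \emph{lines}, and a \emph{perfect matching} is a set of cells with exactly one in each line. Throughout this section,
$$k=7500,\qquad \epsilon=10^{-9},\qquad L=m^{1/100}.$$
Given nonnegative weights $w$ on the cells, we call a cell $e$ \emph{usable} if $0<w(e)\le L$.

We first show that a bounded number of random cells from each line is enough to match a block. For uniform weights this goes back to Walkup \cite{W}.

\begin{lemma}\label{picks}
Let $w$ be a weighting of the cells of a block, with values in $[0,L^2]$, such that:
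\begin{itemize}
\item in every line the total weight is at most $1.01m$, and the usable cells have total weight at least $0.9m$;
\item $\sum_y w(v,y)w(v',y)\le1.01m$ for all distinct rows $v,v'$, and the same holds for columns.
\end{itemize}
Let $X$ be a set containing at most $m^{0.93}$ cells of each line. Let every line pick $k$ of its usable cells, with probabilities proportional to their weights, all picks being independent. Then, with failure probability $O(m^{-20})$, the picked cells outside $X$ contain a perfect matching.
\end{lemma}

\begin{proof}
If there is no such matching, Hall's theorem gives a set $S$ of rows and a set $T$ of columns with $|S|+|T|=m_i+1$ such that every picked cell of $S\times T$ is in $X$. By symmetry we may suppose that $s=|S|\le|T|$. Put $x=s/m$, so that $1/m\le x\le0.51$, and let $U$ be the set of $s-1$ columns outside $T$.

Fix $S$ and $U$. By the Cauchy--Schwarz inequality,
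$$\Big(\sum_{v\in S,\,y\in U}w(v,y)\Big)^2\le s\sum_y\Big(\sum_{v\in S}w(v,y)\Big)^2\le1.01\,ms^2(s+L^2).$$
Let $q_v$ be the probability that a given pick of row $v$ lies in a column of $U$ or in $X$, and let $q$ be the average of $q_v$ over $v\in S$. Then
$$q\le\frac{\sqrt{1.01m(s+L^2)}+Lm^{0.93}}{0.9m}\le1.12\sqrt x+m^{-1/20}\le\min\{0.81,\,3x^{1/20}\}.$$
It follows that $q\le x^{1/250}$: use the second bound if $x\le3^{-40}$, and the first otherwise. By the inequality of arithmetic and geometric means, the probability that all picks of all rows in $S$ lie in a column of $U$ or in $X$ is
$$\prod_{v\in S}q_v^k\le q^{ks}\le x^{30s}.$$
There are at most $(3/x)^{2s}$ choices for $(S,U)$, and $9x^8<1$. So the failure probability is at most $2\sum_{1\le s\le0.51m}(s/m)^{20s}=O(m^{-20})$.
\end{proof}

A \emph{block system} is a finite family of disjoint blocks together with a graph $\Gamma$ on their cells. The edges of $\Gamma$ are called \emph{conflicts}. Contracting each block to a point gives a multigraph $B$, with one edge for each conflict. The system is \emph{clean} if $B$ has no loops or multiple edges and, in every cycle of length $3$ or $4$ in $B$, any two consecutive conflicts share a cell. In other words, the short cycles of $B$ all come from cycles of $\Gamma$.

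For a cell $e$, let $D(e)$ be the set of blocks, other than its own, that contain a cell at distance at most $2$ from $e$ in $\Gamma$. A clean system has the following properties.
\begin{itemize}
\item[(a)] The neighbours of a cell lie in distinct blocks, none of which is its own.
\item[(b)] If $e\sim e'$, and a third block contains a neighbour $g$ of $e$ and a neighbour $g'$ of $e'$, then $g=g'$.
\item[(c)] If $e$ and $e'$ are distinct cells of one block, then $D(e)\cap D(e')=\emptyset$.
\end{itemize}
The first two are immediate. For (c), suppose that paths of length at most $2$ lead from $e$ and from $e'$ to the same other block. Their first edges lead to different blocks, as $B$ has no multiple edges. So together they form a cycle of length $3$ or $4$ in $B$ in which two consecutive conflicts do not share a cell.

The next lemma is the main step of the proof.

\begin{lemma}\label{match}
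The following holds for all sufficiently large $m$. Let $r\ge1$ be an integer with $2r\le L$, and consider a clean block system in which:
\begin{itemize}
\item $\Gamma$ has maximum degree at most $K=\epsilon m\log m/\log2r$;
\item every neighbourhood in $\Gamma$ induces an $r$-colourable graph.
\end{itemize}
Then we can choose a perfect matching in every block so that no two chosen cells are in conflict.
\end{lemma}

\begin{proof}
Note that $100\epsilon m\le K\le m\log m$. Thus $B$ has maximum degree at most $m^{3.1}$, and fewer than $m^{13}$ blocks lie within distance $4$ of a given block. The local lemma therefore gives the following principle.
\begin{itemize}
\item[$(*)$] Suppose that the blocks make independent random choices, and that each block has a bad event of probability $O(m^{-20})$ determined by the choices within distance $2$ of it in $B$. Then some outcome avoids all the bad events.
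\end{itemize}

We match the blocks in $R=\lfloor m^{1/10}\rfloor$ rounds. Assign each block to a round uniformly at random. By (a) and \eqref{hoeff}, the probability that a given cell has more than $2K/R$ neighbours in a given round is at most $2\exp(-2K/R^2)\le\exp(-\sqrt m)$. By $(*)$, we may fix an assignment in which this never happens. We also fix, for every cell $g$, a proper $r$-colouring of its neighbourhood.

A block is \emph{waiting} until its round has been completed. All weights are initially $1$, and will always lie in $\{0\}\cup[1,L^2]$. Put $\lambda=6k(\log2r)/m$. For a cell $e$, let $Z(e)$ be the total weight of its neighbours in waiting blocks, and set
$$\Phi(e)=w(e)\log w(e)+\lambda w(e)Z(e),$$
where $0\log0=0$. Since $\lambda K=6k\epsilon\log m$, we always have $0\le\Phi(e)\le L^5$.

We shall ensure that after $t$ rounds every waiting block $i$ satisfies the following conditions.
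\begin{itemize}
\item[(I1)] The total weight of each line is within $tm^{0.85}$ of $m_i$.
\item[(I2)] $\sum_y w(v,y)w(v',y)\le m_i+tm^{0.85}$ for all distinct rows $v,v'$, and the same holds for columns.
\item[(I3)] The sum of $\Phi(e)$ over each line is at most $6k\epsilon m_i\log m+tm^{0.85}$.
\end{itemize}
These hold for $t=0$. Suppose that they hold for some $t<R$, and note that $tm^{0.85}\le m^{0.95}$. By (I3), the cells of a line that have weight greater than $L$ have total weight at most
$$\frac{7k\epsilon m\log m}{\log L}=700k\epsilon m<0.01m.$$
Hence the weights in every waiting block satisfy the conditions of Lemma \ref{picks}.

We now describe round $t+1$. Call the blocks of this round, and their cells, \emph{active}. Every line of every active block picks $k$ cells as in Lemma \ref{picks}. Let $p(g)$ be the probability that the active cell $g$ is picked at least once. Then $p(g)\le3kw(g)/m$, and $p(g)=0$ unless $g$ is usable. For any cell $e$, let $a(e)$ be the sum of $p(g)$ over its active neighbours $g$. We have
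\begin{equation}\label{hazard}
a(e)\le\frac{2K}{R}\cdot\frac{3kL}{m}\le m^{-0.08}.
\end{equation}

Each active cell $g$ that has not been picked is independently \emph{boosted} with probability $p(g)/(1-p(g))$, and a boosted cell selects one of the $r$ colours uniformly at random. A cell that is neither picked nor boosted is \emph{idle}. The three states thus have probabilities $p(g)$, $p(g)$ and $1-2p(g)$. For each neighbour $e$ of $g$, put
$$\eta_g(e)=\begin{cases}
1&\text{if $g$ is idle,}\\
2r&\text{if $g$ is boosted and selects the colour that it gives to $e$,}\\
0&\text{otherwise.}
\end{cases}$$
Then $\E\eta_g(e)=1$. If $e$ and $e'$ are adjacent neighbours of $g$, they have different colours, so $\E[\eta_g(e)\eta_g(e')]=1-2p(g)\le1$.

Let $e$ be a usable cell in a block belonging to a later round. If at most one active neighbour of $e$ is not idle, let $\xi(e)=\prod_g\eta_g(e)$, the product being over the active neighbours; otherwise let $\xi(e)=0$. For all other cells let $\xi(e)=1$. The new weights are $w'(e)=\xi(e)w(e)$, and we write $\Phi'$ for the value of $\Phi$ at the end of the round. As $\xi(e)\in\{0,1,2r\}$ and only usable cells change, the weights stay in $\{0\}\cup[1,L^2]$.

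By (a), the active neighbours of a cell behave independently. So, for every cell $e$,
\begin{equation}\label{mean}
1-4a(e)^2\le\E\xi(e)\le1,\qquad \E[\xi(e)\log\xi(e)]\le2a(e)\log2r.
\end{equation}
Indeed, when $e$ is being updated we have
$$\E\xi(e)\ge(1+2a(e))\prod_g(1-2p(g))\ge(1+2a(e))(1-2a(e))$$
and $\P[\xi(e)=2r]\le a(e)/r$. Moreover,
\begin{equation}\label{pair}
\E[\xi(e)\xi(e')]\le1\qquad\text{whenever }e\sim e'.
\end{equation}
This follows from \eqref{mean} unless both cells are being updated. In that case, bound each $\xi$ by the corresponding product of the $\eta_g$, and group the factors by blocks. By (a) and (b), each active block contributes $1$, $\eta_g(e)$, $\eta_g(e')$ or $\eta_g(e)\eta_g(e')$, for a single cell $g$. These contributions are independent and have mean at most $1$.

Now consider a block belonging to a later round, and a cell $e$ in it. By \eqref{mean} and the bound $p(g)\le3kw(g)/m$,
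$$\E[w'(e)\log w'(e)]\le w(e)\log w(e)+\lambda w(e)\sum_{g\sim e,\ g\text{ active}}w(g).$$
The last sum is exactly the part of $Z(e)$ that disappears when the active blocks cease to be waiting. Applying \eqref{pair} to the remaining part, we obtain $\E\Phi'(e)\le\Phi(e)$.

Both $w'(e)$ and $\Phi'(e)$ are determined by the choices made in the blocks of $D(e)$. By (c), the new value of each sum in (I1)--(I3) is therefore a sum of at most $m+1$ independent random variables with values in $[0,L^5]$. For the sums in (I2) and (I3), the mean is at most the old value; for (I2) we use (c) once more to factorize each term. For the sums in (I1), the mean is within $5m^{0.84}$ of the old value, by \eqref{hazard} and \eqref{mean}. By \eqref{hoeff}, each sum is within $m^{2/3}$ of its mean with failure probability at most $\exp(-m^{1/5})$. The block has $O(m^2)$ such sums, so it satisfies (I1)--(I3) for $t+1$ with failure probability $O(m^{-20})$.

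Next consider an active block, and let $X$ be the set of its cells that have a neighbour picked in this round. By (a), (c) and \eqref{hazard}, its cells belong to $X$ independently, each with probability at most $m^{-0.08}$, and $X$ is independent of the picks in the block itself. By \eqref{hoeff}, with failure probability $O(m^{-20})$ no line has more than $m^{0.93}$ cells in $X$. Lemma \ref{picks} now shows that, with failure probability $O(m^{-20})$, the picked cells outside $X$ contain a perfect matching.

By $(*)$, there is an outcome of the round in which none of these failures occurs. We fix such an outcome, choose in each active block a perfect matching of picked cells outside $X$, and go on to the next round.

Finally, suppose that two chosen cells $e$ and $g$ are in conflict. They cannot belong to the same round, by the definition of $X$, so say that $g$ was picked in an earlier round than $e$. If $e$ was usable at the start of that round, its weight became $0$. In any case $e$ was not usable at the end of that round, and the weight of such a cell never changes. So $e$ could not have been picked, a contradiction.
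\end{proof}

\section{Packing graphs}\label{graphs}

Let $G_1$ and $G_2$ have disjoint vertex sets $V$ and $W$. Partitions $V=\bigcup V_i$ and $W=\bigcup W_i$ with $|V_i|=|W_i|\in\{m,m+1\}$ define a block system: the blocks are the arrays $V_i\times W_i$, and two cells $(v,y)$ and $(v',y')$ are in conflict if $vv'\in E(G_1)$ and $yy'\in E(G_2)$. A choice of perfect matchings with no conflict is a packing of $G_1$ and $G_2$.

We now show that the partitions can be chosen to make this system clean, however large $n$ is compared with $m$.

\begin{lemma}\label{partition}
The following holds for all sufficiently large $m$. Let $G_1$ and $G_2$ be graphs of order $n$ with maximum degrees at most $\Delta_1$ and $\Delta_2$, and suppose that:
\begin{itemize}
\item $n,\Delta_1,\Delta_2\ge m^{20}$;
\item $\sqrt m\le K\le m^{3/2}$ and $40m\Delta_1\Delta_2\le Kn$.
\end{itemize}
Then there are partitions for which the block system is clean and $\Gamma$ has maximum degree at most $K$. If every vertex of $G_1$ lies in at most $\Delta_1^2/m^{20}$ triangles, we may also require $\Gamma$ to be triangle-free.
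\end{lemma}

\begin{proof}
Choose sizes $m_i\in\{m,m+1\}$ with sum $n$, so that each of the two values contributes at least $n/4$ to the sum; this is possible as $n\ge m^{20}$. Give block $i$ a set of $m_i$ \emph{slots} for vertices of $V$ and another $m_i$ slots for vertices of $W$. Place $V$ and $W$ in their slots by two independent uniformly random bijections. Write
$$\rho=2m/n,\qquad \Lambda=\rho\Delta_1\Delta_2\le K/20.$$

A \emph{pattern} is a family of disjoint nonempty subsets of $V\cup W$. Its \emph{size} is the number of vertices involved, and it \emph{occurs} if each of its sets is placed within a single block. Revealing the slots one vertex at a time shows that a pattern of size $N\le m^2$ with $j$ sets occurs with probability at most $\rho^{N-j}$. We define the \emph{cost} of such a pattern to be $2^N\rho^{N-j}$. We shall forbid two kinds of pattern, and show that those containing any given vertex have total cost $o(1)$ as $m\to\infty$.

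First, let $1\le\ell\le4$. A \emph{cycle pattern} is given by edges $u_sv_{s+1}$ of $G_1$ and $x_sy_{s+1}$ of $G_2$, for $s\in\mathbb Z_\ell$, such that the sets $Q_s=\{u_s,v_s,x_s,y_s\}$ are pairwise disjoint. Let $a$ be the number of $s$ with $u_s\ne v_s$, and $b$ the number with $x_s\ne y_s$. The pattern $(Q_s)$ has size $2\ell+a+b\le16$ and cost $O(\rho^{\ell+a+b})$. We forbid all cycle patterns with $a+b\ge1$. A loop of $B$, a pair of parallel edges, or a cycle of length $3$ or $4$ that does not come from a cycle of $\Gamma$ would make one of them occur. So if none occurs, the system is clean.

To count these patterns, fix $\ell$ and the sets of indices at which $u_s\ne v_s$ and $x_s\ne y_s$; there are $O(1)$ ways to do this. If $a\ge1$, the edges of $G_1$ form $a$ paths, and can be chosen in at most $n^{a-1}\Delta_1^\ell$ ways once a vertex in a specified position is given. If $a=0$, they form a closed walk, and the corresponding bound is $\Delta_1^{\ell-1}$. With no vertex given, these bounds are multiplied by $n$. The same holds for $G_2$. Since $a$ and $b$ are not both zero, a given vertex lies in
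$$O\left(\frac{n^{a+b}(\Delta_1\Delta_2)^\ell}{\min\{n,\Delta_1,\Delta_2\}}\right)$$
patterns of this type. Their total cost is $O((2m)^{a+b}\Lambda^\ell m^{-20})=O(m^{-4})$.

If every vertex of $G_1$ lies in at most $\Delta_1^2/m^{20}$ triangles, we also forbid the cycle patterns with $\ell=3$ and $a=b=0$. In a clean system, these account for all triangles of $\Gamma$. A given vertex lies in $O(n\Delta_1^2\Delta_2^2m^{-20})$ of them, and their total cost is $O(m\Lambda^2m^{-20})=o(1)$.

Second, let $h=\lfloor K\rfloor+1$. A \emph{star pattern} consists of disjoint pairs $\{v_j,y_j\}$, for $0\le j\le h$, such that $v_0v_j\in E(G_1)$ and $y_0y_j\in E(G_2)$ for all $j\ge1$. We forbid all of these. By (a), if a clean system has a cell of degree greater than $K$, then a star pattern occurs. A given vertex lies in the central pair of at most $n(\Delta_1\Delta_2)^h/h!$ star patterns, and in another pair of at most $n(\Delta_1\Delta_2)^h/(h-1)!$. Each has cost $(4\rho)^{h+1}$, so their total cost is at most
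$$8m(h+1)\frac{(4\Lambda)^h}{h!}\le8m(h+1)(e/5)^h=o(1).$$

It remains to avoid all forbidden patterns simultaneously. We use the local lemma for random bijections, as in \cite{ES,LS}. The event that a pattern occurs is a disjoint union of \emph{atoms}, each of which specifies the slot of every vertex in the pattern. For an atom $A$ of a forbidden pattern, write $|A|$ for the size of the pattern and put $x_A=2^{|A|}\P[A]$. Join two atoms if they involve a common vertex or a common slot.

We check the condition on non-neighbours. Let $\mathcal E$ be the event that some given non-neighbours of $A$ all fail, and let $A'$ be any event that specifies slots for the same vertices as $A$. Take a permutation of the slots that turns the assignment $A$ into $A'$, sends the slots used only by $A'$ to those used only by $A$, and fixes all other slots, keeping the slots for $V$ and for $W$ separate. When we apply it to an outcome in $A$, every vertex not involved in $A$ either keeps its slot or moves to a slot used by $A$. So it maps $A\cap\mathcal E$ injectively into $A'\cap\mathcal E$. Summing over the $1/\P[A]$ choices of $A'$ gives $\P[A\mid\mathcal E]\le\P[A]$, as required.

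By the estimates above, for large $m$ the sum of $x_A$ over the atoms involving a given vertex is at most $1/20$. Summing over vertices, the corresponding sums for the $n$ slots for $V$ add up to at most $n/20$. By symmetry, they are equal for slots in blocks of the same size. Each slot is thus one of at least $n/4$ with the same sum, which is therefore at most $1/5$. The same holds for $W$. It follows that $\sum_{A'\sim A}x_{A'}\le|A|/4$, and hence
$$\prod_{A'\sim A}(1-x_{A'})\ge e^{-|A|/2}\ge2^{-|A|}.$$
This is \eqref{lll}, so there is a placement in which no forbidden pattern occurs.
\end{proof}

The theorem now follows by combining Lemmas \ref{match} and \ref{partition}.

\begin{proof}[Proof of Theorem \ref{general}]
In case (i) put $d=\min\{\Delta_1,\Delta_2\}$, and in case (ii) put $d=\min\{\Delta_1,\Delta_2,f\}$ and $r=1$. In both cases
$$\Delta_1\Delta_2\le cn\,\frac{\log d}{\log2r}.$$
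By the Sauer--Spencer theorem, we may assume that the right-hand side is at least $n/2$, that is, $2r\le d^{2c}$. In particular $d\ge2^{1/(2c)}$, so by taking $c$ small we can make $m=\lfloor d^{1/20}\rfloor$ as large as we wish. Then $\log d\le21\log m$ and $2r\le m^{42c}\le m^{1/100}$. Also $d^2\le\Delta_1\Delta_2\le nd$, so $n\ge d\ge m^{20}$.

Let $K=\epsilon m\log m/\log2r$, as in Lemma \ref{match}. Then $\sqrt m\le K\le m^{3/2}$, and $40m\Delta_1\Delta_2\le Kn$ provided $c\le\epsilon/840$. Lemma \ref{partition} gives a clean block system in which $\Gamma$ has maximum degree at most $K$. In case (i), a proper $r$-colouring of the neighbourhood of $v$ in $G_1$ gives one of the neighbourhood of $(v,y)$ in $\Gamma$, by colouring each cell according to its row. In case (ii), we may take $\Gamma$ to be triangle-free, so that its neighbourhoods are $1$-colourable. Lemma \ref{match} now provides perfect matchings with no conflict, and their union is a packing.
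\end{proof}

We end this section by restating Theorem \ref{main} as an embedding result.

\begin{corollary}\label{mindeg}
There is an absolute constant $c'>0$ with the following property. Let $2\le\Delta\le n/2$ and $\mu=\min\{\Delta,n/\Delta\}$. Every graph of order $n$ with minimum degree at least
$$n-1-c'\,\frac{n\log\mu}{\Delta}$$
contains every triangle-free graph of order $n$ with maximum degree at most $\Delta$.
\end{corollary}

\begin{proof}
Let $c'=\min\{c/2,1/4\}$. The complement of the host graph has maximum degree at most $\Delta_2=c'n(\log\mu)/\Delta$. If $c'\log\mu<1/2$, apply the Sauer--Spencer theorem. Otherwise $\mu\ge4$ and $\Delta_2\ge n/(2\Delta)$, so $\min\{\Delta,\Delta_2\}\ge\mu/2\ge\sqrt\mu$, and Theorem \ref{main} applies.
\end{proof}

Taking the host to be a balanced complete multipartite graph, we see that such a triangle-free graph has an equitable $q$-colouring for every integer $q\ge\Delta/(c'\log\mu)$. After adding isolated vertices to make $n\ge\Delta^2$, this recovers Johansson's bound on the chromatic number.

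\section{Conclusion}\label{conclusion}

Several questions remain.

\begin{itemize}
\item What is the best constant in Theorem \ref{main} when both degrees tend to infinity? Our proof gives a very small value, partly because every picked cell excludes its neighbours whether or not it is used.
\item Is the factor $\log2r$ in Theorem \ref{general} necessary? Does Theorem \ref{main} hold, with $c$ depending on $t$, when $G_1$ is only assumed to be $K_t$-free? Lemma \ref{partition} applies to all graphs, so it would be enough to extend Lemma \ref{match}.
\item Degrees alone do not describe the behaviour of very sparse graphs such as forests, which pack under much weaker conditions \cite{BKN}. What is the correct condition for a triangle-free graph of given maximum degree and degeneracy?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABSS}
P. Allen, J. B\"ottcher, J. Skokan and B. Sudakov,
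Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs,
preprint, 2026, \texttt{arXiv:2607.17808}.

\bibitem{AKS}
N. Alon, M. Krivelevich and B. Sudakov,
Coloring graphs with sparse neighborhoods,
{\em J. Combin. Theory Ser. B} {\bf 77} (1999), 73--82.

\bibitem{BGG}
N. Bansal, A. Gupta and G. Guruganesh,
On the Lov\'asz theta function for independent sets in sparse graphs,
{\em SIAM J. Comput.} {\bf 47} (2018), 1039--1055.

\bibitem{BE}
B. Bollob\'as and S. E. Eldridge,
Packings of graphs and applications to computational complexity,
{\em J. Combin. Theory Ser. B} {\bf 25} (1978), 105--124.

\bibitem{BJS}
B. Bollob\'as, S. Janson and A. Scott,
Packing random graphs and hypergraphs,
{\em Random Structures Algorithms} {\bf 51} (2017), 3--13.

\bibitem{BKN}
B. Bollob\'as, A. Kostochka and K. Nakprasit,
Packing $d$-degenerate graphs,
{\em J. Combin. Theory Ser. B} {\bf 98} (2008), 85--94.

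\bibitem{CK}
W. Cames van Batenburg and R. J. Kang,
Packing graphs of bounded codegree,
{\em Combin. Probab. Comput.} {\bf 27} (2018), 725--740.

\bibitem{C}
P. A. Catlin,
{\em Embedding subgraphs and coloring graphs under extremal degree conditions},
Ph.D. thesis, Ohio State University, 1976.

\bibitem{Cs}
B. Csaba,
On the Bollob\'as--Eldridge conjecture for bipartite graphs,
{\em Combin. Probab. Comput.} {\bf 16} (2007), 661--691.

\bibitem{ES}
P. Erd\H os and J. Spencer,
Lopsided Lov\'asz local lemma and Latin transversals,
{\em Discrete Appl. Math.} {\bf 30} (1991), 151--154.

\bibitem{H}
W. Hoeffding,
Probability inequalities for sums of bounded random variables,
{\em J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{J1}
A. Johansson,
Asymptotic choice number for triangle free graphs,
DIMACS technical report, 1996.

\bibitem{J2}
A. Johansson,
The choice number of sparse graphs,
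manuscript, 1996.

\bibitem{KKY}
H. Kaul, A. Kostochka and G. Yu,
On a graph packing conjecture by Bollob\'as, Eldridge and Catlin,
{\em Combinatorica} {\bf 28} (2008), 469--485.

\bibitem{LY}
J. Lin and H. Yang,
Packing sufficiently large graphs with one bounded maximum degree,
preprint, 2026, \texttt{arXiv:2612.05794}.

\bibitem{LS}
L. Lu and L. Sz\'ekely,
Using Lov\'asz local lemma in the space of random injections,
{\em Electron. J. Combin.} {\bf 14} (2007), R63.

\bibitem{MR}
M. Molloy and B. Reed,
{\em Graph Colouring and the Probabilistic Method},
Springer, Berlin, 2002.

\bibitem{SS}
N. Sauer and J. Spencer,
Edge disjoint placement of graphs,
{\em J. Combin. Theory Ser. B} {\bf 25} (1978), 295--302.

\bibitem{W}
D. W. Walkup,
Matchings in random regular bipartite digraphs,
{\em Discrete Math.} {\bf 31} (1980), 59--64.

\end{thebibliography}
\end{document}
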